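\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
  \hbox to 0pt{\hss$#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\Cb}{Cb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
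\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eq}{\mathrm{eq}}

\title{Lovely pairs of models: the f.c.p.\ theorem and pairs of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the lovely pairs of a simple theory $T$ are the
  saturated models of a first order theory if and only if $T$ is low
  and $T^\eq$ eliminates $\exists^\infty$. This extends Shelah's
  f.c.p.\ theorem from stable to simple theories. We then prove that
  this property, the weak non finite cover property, passes from $T$
  to the theory of its lovely pairs, which settles a problem left open
  by Vassiliev. Neither stable forking nor elimination of
  hyperimaginaries is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

Poizat \cite{Poi83} showed that first order logic captures the
beautiful pairs of a stable theory precisely when that theory does not
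have the finite cover property. This is easy to test, thanks to
Shelah's f.c.p.\ theorem \cite[Theorem~II.4.4]{She90}:

\begin{fct}\label{fct:fcp}
  A stable theory $T$ does not have the finite cover property if and
  only if $T^\eq$ eliminates the quantifier $\exists^\infty$.
\end{fct}

For a complete simple theory $T$ the corresponding objects are the
lovely pairs of Ben-Yaacov, Pillay and Vassiliev
(Definition~\ref{dfn:lovely} below). They exist, they share a complete
theory $T_P$, and one has \cite{BPV03}:

\begin{fct}\label{fct:wnfcp}
  The following are equivalent:
  \begin{enumerate}
  \item Some $|T|^+$-saturated model of $T_P$ is a lovely pair.
  \item The lovely pairs are exactly the $|T|^+$-saturated models of
    $T_P$.
  \item $T$ is low, and for all formulas $\varphi(x,y)$ and
    $\psi(y,z)$ the following condition on $c$ is definable: there is
    no solution $b$ of $\psi(y,c)$ such that $\varphi(x,b)$ divides
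    over $c$.
  \end{enumerate}
\end{fct}

One then says that $T$ has the \emph{weak non finite cover property}
(wnfcp). For stable $T$ it amounts to not having the finite cover
property. Ben-Yaacov \cite{Ben04} showed that lovely pairs are in any
event the saturated models of a compact abstract theory
$T^{\mathfrak P}$, and that the wnfcp marks the case in which
$T^{\mathfrak P}$ is first order.

Two basic features of the stable case have been missing for this
dividing line. The first is an analogue of Fact~\ref{fct:fcp}.
Condition (iii) asks for the definability of dividing in every
definable family. It has been verified where this comes for another
reason, as in $SU$-rank one \cite{Vas03} or in low
$\omega$-categorical theories (see \cite{CJ26}). The second is closure
under the construction itself. Vassiliev \cite{Vas05} studied whether
$T_P$ has the wnfcp whenever $T$ does, as is true for stable $T$. He
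showed that it would be enough to prove that $T_P$ is low, and left the
problem open.

We supply both.

\begin{thm}\label{thm:A}
  A simple theory $T$ has the wnfcp if and only if it is low and
  $T^\eq$ eliminates $\exists^\infty$.
\end{thm}

\begin{thm}\label{thm:B}
  If a simple theory $T$ has the wnfcp, then so does $T_P$.
\end{thm}

Stable theories are low, so Theorem~\ref{thm:A} contains
Fact~\ref{fct:fcp}. Theorem~\ref{thm:B} says that lovely pairs can be
iterated any finite number of times without leaving first order logic.

The classical proof of Fact~\ref{fct:fcp} counts local types of a given
rank by means of their canonical parameters. In a simple theory there
are no finite local multiplicities to count, and canonical bases are a
priori hyperimaginaries, about which $\exists^\infty$ says nothing. Nor
can one reduce to stable formulas, since Freitag and Mutchnik
\cite{FM26} have refuted the stable forking conjecture.

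We use instead a rank made only of the quantifiers $\exists$ and
$\exists^\infty$. In Section~\ref{sec:low} we show that under the
hypotheses of Theorem~\ref{thm:A} it detects all forking. The reason is
that forking which it missed would be caused by a hyperimaginary that
never makes a new imaginary algebraic. Lowness attaches a definable
relation to the conjugates of such a hyperimaginary, and from this
relation we extract an imaginary after all. For Theorem~\ref{thm:B} we
show that the same rank remains definable on the traces which definable
sets leave on $P$.

Several ingredients have a history. Our rank is a variant of Onshuus's
local thorn-ranks \cite{Ons06}, indexed by sequences of formulas as are
the ranks of \cite{Ben03}. Lemma~\ref{lem:inert} adapts the argument by
which Ealy \cite{Eal04} identified forking with thorn-forking in simple
theories eliminating hyperimaginaries. That non-forking of a
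conjunction can be both an open and a closed condition is the idea
behind the treatment of Lascar strong types in low theories by Buechler
\cite{Bue99} and Shami \cite{Sha00}. The structure induced on $P$ by
traces was studied by Pillay and Vassiliev \cite{PV05}, and the triples
of Section~\ref{sec:squares} are a form of the double lovely pairs of
\cite{Vas05}.

\bigskip

Let us recall what we need about simplicity.

\begin{conv}
  $T$ is a complete simple first order theory in a language $\cL$.
  We work in $T^\eq$ throughout. Thus elements, sets and models may be
  imaginary, and ``$T$ eliminates $\exists^\infty$'' refers to all
  sorts. Hyperimaginaries are always announced as such. A set is
  \emph{small} if its cardinality is at most $|T|$.
\end{conv}

We freely use the forking calculus, Kim's lemma, and the independence
theorem over models and over boundedly closed sets of hyperimaginaries.
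For these and the following, see \cite{HKP00,Wag00}.

\begin{fct}\label{fct:simple}
  \begin{enumerate}
  \item For every $\varphi(x,y)$ and $k$ there is a finite bound on the
    length of consistent sequences $(\varphi(x,b_i):i<n)$ in which each
    $\varphi(x,b_i)$ $k$-divides over $b_{<i}$.
  \item Once the complete type of $ab$ is fixed, $a\ind_b c$ is a
    type-definable condition on $a,b,c$.
  \item A type $p$ over a model $N$ does not fork over its canonical
    base $\Cb(p)$. This is a hyperimaginary in $\dcl(N)=\bdd(N)$, and
    it lies in the definable closure of every Morley sequence in $p$.
  \end{enumerate}
\end{fct}

The theory $T$ is \emph{low} if for each $\varphi(x,y)$ there is $k$
such that every inconsistent indiscernible sequence of instances of
$\varphi$ is $k$-inconsistent. This passes from the real sorts to the
imaginary ones, by lifting indiscernible sequences. In a low theory,
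``$\varphi(x,b)$ divides over $c$'' is a type-definable condition on
$b,c$, even when $c$ is an infinite tuple.

\begin{dfn}\label{dfn:lovely}
  Let $P\preceq M\models T$, and write $P(A)=P\cap A$. The pair $(M,P)$
  is \emph{lovely} if for all small $A\subseteq M$ and all types
  $q\in\tS(A)$ in finitely many variables:
  \begin{enumerate}
  \item (\emph{Extension}) $q$ has a realisation $a\in M$ with
    $a\ind_A P$.
  \item (\emph{Coheir}) If $q$ does not fork over $P(A)$, then it is
    realised in $P$.
  \end{enumerate}
  A set $A\subseteq M$ is \emph{free} if $A\ind_{P(A)}P$.
\end{dfn}

We write $\cL_P=\cL\cup\{P\}$. The next fact is from \cite{BPV03}; see
also \cite{Ben04}, from whose description of independence part (iii) is
read off.

\begin{fct}\label{fct:pairs}
  Assume that $T$ has the wnfcp.
  \begin{enumerate}
  \item Elementary submodels of models of $T_P$ are free.
  \item If $B$ is a tuple, $B_0$ is a subtuple lying in $P$, and
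    $B\ind_{B_0}P$, then the $\cL$-type of $(B,B_0)$ determines the
    $\cL_P$-type of $B$.
  \item $T_P$ is simple. Write $\ind^P$ for its independence relation.
    If $A,B,C$ are free and $A\subseteq B\cap C$, then $B\ind^P_A C$ if
    and only if $B\ind_A C$ and $B\cup C$ is free.
  \end{enumerate}
\end{fct}

\section{Patterns}

Fix a finite tuple of variables $x$.

\begin{dfn}
  \begin{enumerate}
  \item A \emph{step} is a formula $\varphi(x,v,w)$ without parameters
    for which there is $n_\varphi<\omega$ such that $\varphi(a,b,w)$
    has at most $n_\varphi$ solutions for all $a,b$.
  \item A \emph{pattern} is a family of steps indexed by a linear
    order. We write $\varphi\fs$ for the result of putting the step
    $\varphi$ in front of the pattern $\fs$.
  \item A partial type $\pi(x)$ \emph{has} the empty pattern if it is
    consistent. For finite $\ft$, it has $\varphi\ft$ if there is $b$
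    such that $\pi\cup\{\varphi(x,b,c)\}$ has $\ft$ for infinitely many
    $c$. It has an infinite pattern if it has all its finite
    subpatterns.
  \end{enumerate}
\end{dfn}

Having a pattern is invariant under automorphisms, and passes from a
partial type to its consequences.

\begin{lem}\label{lem:finite}
  Let $\ft=(\varphi_1,\dots,\varphi_r)$ be a finite pattern.
  \begin{enumerate}
  \item A partial type has $\ft$ if and only if all its finite parts
    do. For a partial type $\pi(x,y)$, the set of $b$ such that
    $\pi(x,b)$ has $\ft$ is type-definable over the parameters of
    $\pi$.
  \item A partial type $\pi$ over $A$ has $\ft$ if and only if there
    are $a\models\pi$ and $b_i,c_i$ ($1\leq i\leq r$) such that
    \[
      \models\varphi_i(a,b_i,c_i),\qquad
      c_i\notin\acl(Ab_{\leq i}c_{<i}).
    \]
  \item If $T$ eliminates $\exists^\infty$, then for every formula
    $\theta(x,y)$ there is a formula $d_\ft\theta(y)$ which holds of
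    $b$ if and only if $\theta(x,b)$ has $\ft$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Unwinding the definition, $\pi$ has $\ft$ if and only if there is an
  $\omega$-branching tree of parameters of height $r$, with a
  realisation of $\pi$ at each leaf, satisfying a list of first order
  conditions. So (i) follows by compactness.

  For (ii) we use induction on $r$. Write $\ft=\varphi_1\ft'$. If $\pi$
  has $\ft$, choose $b_1$ as in the definition. The set of $c$ for
  which $\pi\cup\{\varphi_1(x,b_1,c)\}$ has $\ft'$ is infinite and
  type-definable, so it contains some $c_1\notin\acl(Ab_1)$. Now apply
  the induction hypothesis over $Ab_1c_1$. Conversely, given the
  witnesses, $\pi\cup\{\varphi_1(x,b_1,c_1)\}$ has $\ft'$, and $c_1$
  has infinitely many conjugates over $Ab_1$.

  Item (iii) is immediate by induction.
\end{proof}

By (ii), a type which has a pattern also has its subpatterns. Say that
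$\fs$ is \emph{maximal} for a complete type $q$ if $q$ has $\fs$, but
does not have $\varphi\fs$ for any step $\varphi$.

\begin{lem}\label{lem:basic}
  Let $\fs$ be a pattern.
  \begin{enumerate}
  \item If $\pi\cup\{\psi\vee\psi'\}$ has $\fs$, then so does
    $\pi\cup\{\psi\}$ or $\pi\cup\{\psi'\}$. A partial type over $A$
    which has $\fs$ extends to a complete type over $A$ which has
    $\fs$.
  \item If a complete type has $\fs$, so do all its non-forking
    extensions.
  \item Every complete type has a maximal pattern.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) For finite $\fs$ the first assertion follows from
  Lemma~\ref{lem:finite}(ii). The general case follows, since any two
  finite subpatterns of $\fs$ lie in a third. For the second assertion
  use Zorn's lemma and Lemma~\ref{lem:finite}(i).

  (ii) Let $A\subseteq B$ and $a\ind_A B$. Take witnesses
  $\bar b,\bar c$ over $A$ for a finite subpattern, as in
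  Lemma~\ref{lem:finite}(ii), with $\bar b\bar c\ind_{Aa}B$. Then
  $a\bar b\bar c\ind_A B$, so they are also witnesses over $B$.

  (iii) Start with the empty pattern and add steps in front for as long
  as possible, taking unions at limit stages. If this went on for
  $|T|^+$ stages, some step $\varphi$ would occur infinitely often, and
  the type would have $(\varphi,\dots,\varphi)$ in every finite length.
  But for witnesses as in Lemma~\ref{lem:finite}(ii), the formula
  $\varphi(x,b_i,c_i)$ $(n_\varphi+1)$-divides over $b_{<i}c_{<i}$.
  This contradicts Fact~\ref{fct:simple}(i).
\end{proof}

We now describe the forking which a maximal pattern may fail to see.

\begin{dfn}
  A hyperimaginary $e$ is \emph{inert} over a set $A$ if for every set
  $E\supseteq A$, every imaginary in $\bdd(Ee)$ belongs to $\acl(E)$.
\end{dfn}

\begin{lem}\label{lem:inert}
  Let $\fs$ be maximal for $q\in\tS(A)$, and let $p$ be an extension of
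  $q$ to a model $N$. If $p$ has $\fs$, then $\Cb(p)$ is inert over
  $A$.
\end{lem}
\begin{proof}
  Let $e=\Cb(p)$. Suppose that $E\supseteq A$ and that $c$ is an
  imaginary in $\bdd(Ee)\setminus\acl(E)$. Let $(a_i:i<\omega)$ be a
  Morley sequence in a non-forking extension of $p$ to $NE$. It is also
  a Morley sequence in $p$, so $e\in\dcl(a_{<\omega})$ and
  $c\in\acl(Ea_{<\omega})$. Take $n$ least such that
  $c\in\acl(Ea_{\leq n})$. There are a finite tuple $b$ from $Ea_{<n}$
  and a step $\varphi$ such that $\models\varphi(a_n,b,c)$, and we have
  $c\notin\acl(Ab)$.

  Since $c\in\acl(NE)$ we have $a_n\ind_N bc$. By
  Lemma~\ref{lem:basic}(ii), $q\cup\{\varphi(x,b,c)\}$ has $\fs$. The
  same holds for the infinitely many conjugates of $c$ over $Ab$. So
  $q$ has $\varphi\fs$, a contradiction.
\end{proof}

\begin{lem}\label{lem:tuple}
  If $e_1,\dots,e_k$ are each inert over $A$, then so is the tuple
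  $(e_1,\dots,e_k)$.
\end{lem}
\begin{proof}
  Let $E\supseteq A$, let $e'=(e_2,\dots,e_k)$, and let
  $c\in\bdd(Ee_1e')$ be an imaginary. Choose a tuple of elements $m$
  with $e'\in\dcl(m)$ and $m\ind_{Ee'}c$. Then $c\in\bdd(Eme_1)$, so
  $c\in\acl(Em)$. By independence $c\in\bdd(Ee')$, and we conclude by
  induction on $k$.
\end{proof}

\section{Lowness and imaginaries}\label{sec:low}

\begin{thm}\label{thm:detect}
  Assume that $T$ is low and eliminates $\exists^\infty$. Let $\fs$ be
  maximal for $q\in\tS(A)$. Then a complete extension of $q$ has $\fs$
  if and only if it does not fork over $A$.
\end{thm}
\begin{proof}
  One direction is Lemma~\ref{lem:basic}(ii). For the other, suppose
  that some extension of $q$ has $\fs$ and forks over $A$. For as long
  as possible, pass to a further forking extension which has $\fs$,
  taking unions at limit stages. By local character this stops. Taking
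  a non-forking extension to a model $N$, we obtain $p\in\tS(N)$ which
  has $\fs$, forks over $A$, and satisfies:
  \begin{equation}\label{eq:tight}
    \text{no forking extension of $p$ has $\fs$.}
  \end{equation}
  View $N$ as a tuple, and let $X$ be the set of realisations of
  $\tp(N/A)$. For $n\in X$ let $p_n$ be the corresponding conjugate of
  $p$, and put $e_n=\Cb(p_n)$. Each $p_n$ has $\fs$ and satisfies
  \eqref{eq:tight}. Each $e_n$ is inert over $A$, by
  Lemma~\ref{lem:inert}. For $\bar n=(n_1,\dots,n_k)\in X^k$ put
  \[
    d_{\bar n}=\bdd(Ae_{n_1}\dots e_{n_k}),
  \]
  and in particular $d_n=\bdd(Ae_n)$.

  Let $a^*\models p$. By symmetry there is a formula $\chi(u,x)$ over
  $A$ such that $\chi(u,a^*)$ divides over $A$ and has a solution in
  $N$. Take a Morley sequence $(N_ia_i^*:i\geq1)$ in $\tp(Na^*/A)$. By
  Kim's lemma we may fix $k$ such that
  $\bigwedge_{i\leq k}\chi(u,a_i^*)$ is inconsistent.

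  Let $Z$ be the set of all $(\bar n,\bar a)$ such that
  $\bar n\in X^k$ and, for each $i\leq k$,
  \[
    a_i\models p_{n_i},\qquad a_i\ind_{n_i}\bar n\,a_{\neq i}.
  \]
  Equivalently, each $a_i$ realises a non-forking extension of
  $p_{n_i}$ to $\bar n$, and $\bar a$ is independent over $\bar n$. The
  set $Z$ projects onto $X^k$, and it is type-definable over $A$ by
  Fact~\ref{fct:simple}(ii).

  Call $(\bar n,\bar a)\in Z$ \emph{coherent} if
  $\bigwedge_{i\leq k}\chi(u,a_i)$ does not fork over $\bar n$. On $Z$
  we have $a_i\ind_{e_{n_i}}\bar n\,a_{\neq i}$. Hence $\bar a$ is
  independent over $d_{\bar n}$, and $\bar a\ind_{d_{\bar n}}\bar n$.
  So coherence is also equivalent to non-forking of the same formula
  over $d_{\bar n}$.

  \medskip\noindent
  \textbf{Claim 1.} \emph{Coherence is defined on $Z$ by a formula over
    $A$.}

  By lowness, incoherence is type-definable. On the other hand,
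  $(\bar n,\bar a)\in Z$ is coherent if and only if there is $u$ such
  that for all $i\leq k$,
  \[
    \models\chi(u,a_i)\qquad\text{and}\qquad
    a_i\ind_{n_i}u\,\bar n\,a_{\neq i}.
  \]
  Indeed, on $Z$ these $k$ independence conditions together are
  equivalent to $u\ind_{\bar n}\bar a$. They are type-definable by
  Fact~\ref{fct:simple}(ii), so the claim follows by compactness.

  \medskip\noindent
  \textbf{Claim 2.} \emph{Coherence of $(\bar n,\bar a)\in Z$ depends
    only on $\bar n$.}

  Suppose that $(\bar n,\bar a)$ is coherent and $(\bar n,\bar a')$ is
  not. We may assume $\bar a\ind_{\bar n}\bar a'$. Then every tuple
  mixing coordinates of $\bar a$ and $\bar a'$ also gives a member of
  $Z$. So we may assume that $\bar a$ and $\bar a'$ differ in just one
  coordinate, say the first.

  Put $n=n_1$, $d=d_{\bar n}$ and $m=\bar n\,a_2\dots a_k$. Call
  $a\models p_n$ \emph{generic} if $a\ind_n m$. For generic $a$ the
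  tuple $(\bar n,a,a_2,\dots,a_k)$ is in $Z$, and by Claim~1 its
  coherence is expressed by a formula $\psi(a,m)$. Both $\psi(x,m)$ and
  $\neg\psi(x,m)$ have generic solutions.

  We first check that
  \begin{equation}\label{eq:inv}
    \text{if $a,a'$ are generic and $a\equiv_d a'$, then }
    \models\psi(a,m)\leftrightarrow\psi(a',m).
  \end{equation}
  Assume $\psi(a,m)$. There is a solution $u$ of
  $\chi(u,a)\wedge\bigwedge_{i\geq2}\chi(u,a_i)$ with
  $u\ind_d aa_2\dots a_k$. Choose $u'$ with $u'a'\equiv_d ua$. Since
  $a'\ind_d a_2\dots a_k$, the independence theorem over $d$
  amalgamates $\tp(u'/da')$ and $\tp(u/da_2\dots a_k)$ into a type
  which does not fork over $d$. Thus $\psi(a',m)$ holds.

  Now let $m'\equiv_{nd}m$, say $\sigma(m')=m$ for an automorphism
  $\sigma$ fixing $nd$. If $a\models p_n$ and $a\ind_n mm'$, then $a$
  and $\sigma(a)$ are generic and have the same type over $d$. By
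  \eqref{eq:inv},
  \[
    \models\psi(a,m)\iff{}\models\psi(\sigma(a),m)
    \iff{}\models\psi(a,m').
  \]
  Let $\delta(x,y,y')$ be $\neg(\psi(x,y)\leftrightarrow\psi(x,y'))$.
  We have shown that every completion of $p_n\cup\{\delta(x,m,m')\}$
  over $nmm'$ forks over $n$. By \eqref{eq:tight} and
  Lemma~\ref{lem:basic}(i), this partial type does not have $\fs$.

  The tuples $m'$ in question form a type-definable set. By
  Lemma~\ref{lem:finite} and compactness, there are a single formula
  $\theta\in p_n$ and a single finite subpattern $\ft$ of $\fs$ such
  that $\theta(x)\wedge\delta(x,m,m')$ does not have $\ft$ for any of
  them. On the finitely many variables that occur, define
  \[
    y\sim y'\iff\theta(x)\wedge\delta(x,y,y')
    \text{ does not have }\ft.
  \]
  This is an equivalence relation by Lemma~\ref{lem:basic}(i), and it
  is definable over $n$ by Lemma~\ref{lem:finite}(iii). Let $c$ be the
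  canonical parameter of the class of $m$. By the choice of $\theta$
  and $\ft$,
  \[
    c\in\dcl(nd)\subseteq\bdd(ne_{n_1}\dots e_{n_k}).
  \]
  By Lemma~\ref{lem:tuple}, $c$ is algebraic over the model $n$, and so
  belongs to it. Therefore $m''\sim m$ whenever $m''\equiv_n m$.

  Take such an $m''$ with $m''\ind_n m$. By the independence theorem
  over $n$, the partial type $p_n\cup\{\psi(x,m),\neg\psi(x,m'')\}$
  does not fork over $n$. By Lemma~\ref{lem:basic}(ii) it has $\fs$.
  Hence $m''\not\sim m$, and this contradiction proves Claim~2.

  \medskip
  We may now speak of coherent tuples $\bar n\in X^k$. The coherent
  ones and the incoherent ones are both projections of type-definable
  sets. So coherence is defined on $X^k$ by a formula $\rho(\bar n)$
  over $A$.

  \medskip\noindent
  \textbf{Claim 3.} \emph{The truth value of $\rho(\bar n)$ is
    unchanged when a coordinate $n_i$ is replaced with a conjugate over
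    $d_{n_i}$.}

  Say $n_1'\equiv_{d_{n_1}}n_1$, and let
  $\bar n'=(n_1',n_2,\dots,n_k)$. By passing through a third conjugate
  we may assume $n_1'\ind_{d_{n_1}}n_1$. The types $p_{n_1}$ and
  $p_{n_1'}$ are non-forking extensions of one type over $d_{n_1}$. By
  the independence theorem they have a common extension which does not
  fork over $d_{n_1}$. So there is $\bar a$ such that both
  $(\bar n,\bar a)$ and $(\bar n',\bar a)$ are in $Z$. Since
  $d_{\bar n}=d_{\bar n'}$, one is coherent if and only if the other
  is. This proves Claim~3.

  \medskip
  The tuple $(N_1,\dots,N_1)$ is coherent, because a single tuple from
  $N_1$ satisfies $\chi(u,a)$ for all $a\models p_{N_1}$. The tuple
  $(N_1,\dots,N_k)$ is not, as $(a_1^*,\dots,a_k^*)$ shows. Change one
  into the other a coordinate at a time. After reordering the variables
  of $\rho$, we find $n,n'\in\{N_1,\dots,N_k\}$ and
  $v_0\in X^{k-1}$ such that
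  \[
    \models\rho(n,v_0)\wedge\neg\rho(n',v_0).
  \]
  By Claim~3 and compactness there is a formula $\xi(v)$ over $A$, true
  on $X^{k-1}$, such that the set defined by $\xi(v)\wedge\rho(n,v)$ is
  unchanged when $n$ is replaced with a conjugate over $d_n$. The
  canonical parameter of this set lies in $\bdd(Ae_n)$, hence in
  $\acl(A)$ by inertness. But $n$ and $n'$ belong to an
  $A$-indiscernible sequence, so they have the same type over
  $\acl(A)$. Thus $\xi(v)\wedge\rho(n',v)$ defines the same set, which
  contradicts the choice of $v_0$.
\end{proof}

\section{The first order case}

Suppose that $T$ is low and eliminates $\exists^\infty$.
Theorem~\ref{thm:detect} then expresses independence from a predicate
in a way which does not refer to the type of the tuple concerned, but
only to its patterns.

Consider an expansion of a model $M$ by finitely many predicates, and a
subset $S\subseteq M$ definable in it without parameters. For a finite
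pattern $\ft$, let $\Gamma^S_\ft(x,y)$ be the set of all formulas
\[
  \forall u\in S\,\bigl(\xi(x,y,u)\to d_\ft\xi(y,u)\bigr),
  \qquad\xi\in\cL,
\]
where $u$ is a finite tuple. By Lemma~\ref{lem:finite},
$\Gamma^S_\ft(a,b)$ holds if and only if $\tp(a/bS)$ has $\ft$.

\begin{lem}\label{lem:transfer}
  Assume that $T$ is low and eliminates $\exists^\infty$, and that the
  expansion of $M$ is $|T|^+$-saturated. Let $S,S'$ be definable in it
  without parameters, let $A\subseteq M$ be small, and let
  $q\in\tS(A)$. Suppose that
  \[
    \{x\in S',\ \theta(x,b)\}\cup\Gamma^S_\ft(x,b)
  \]
  is finitely satisfiable whenever $\theta(x,b)\in q$ and $\ft$ is a
  finite pattern which $q$ has. Then $q$ is realised by some $a\in S'$
  with $a\ind_A S$.
\end{lem}
\begin{proof}
  Let $\fs$ be maximal for $q$. Consider the union of $q$, of
  $\{x\in S'\}$, and of all the $\Gamma^S_\ft(x,b)$, for finite tuples
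  $b$ from $A$ and finite subpatterns $\ft$ of $\fs$. It contains at
  most $|T|$ formulas. It is finitely satisfiable, since finitely many
  $b$ and $\ft$ can be absorbed into larger ones. If $a$ realises it
  then $\tp(a/AS)$ has $\fs$, and Theorem~\ref{thm:detect} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Assume that $T$ has the wnfcp. It is low by Fact~\ref{fct:wnfcp}.
  Suppose that the solution sets of $\theta(z,c)$ take arbitrarily
  large finite sizes. In a lovely pair we may take the parameters $c$
  in $P$, and then these finite sets lie in $P$. By saturation there is
  $c\in P$ such that $\theta(z,c)$ has infinitely many solutions, all
  in $P$. This contradicts the extension property.

  Conversely, assume that $T$ is low and eliminates $\exists^\infty$.
  Let $(M,P)$ be a $|T|^+$-saturated model of $T_P$, let $A\subseteq M$
  be small, and let $q\in\tS(A)$.

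  In a lovely pair, if $\varphi(x,b)$ has no solution in $P$, then it
  divides over every finite tuple from $P$. By lowness, this statement
  is expressed by a set of $\cL_P$-sentences, so it holds in $(M,P)$.
  By lowness and compactness, such a formula then divides over $P(A)$.
  So if $q$ does not fork over $P(A)$, it is finitely satisfiable in
  $P$, and realised there by saturation. This is the coheir property.

  For the extension property we apply Lemma~\ref{lem:transfer} with
  $S=P$ and $S'=M$. It is enough to check that $T_P$ contains the
  sentence
  \begin{equation}\label{eq:axiom}
    \forall y\,\Bigl(d_\ft\theta(y)\to
    \exists x\,\bigl(\theta(x,y)\wedge\bigwedge\Gamma_0(x,y)\bigr)\Bigr)
  \end{equation}
  for every finite $\Gamma_0\subseteq\Gamma^P_\ft$. So suppose that
  $\theta(x,b)$ has $\ft$, with $b$ in a lovely pair. Extend it to a
  complete type over $b$ which has $\ft$, and realise this type by $a$
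  with $a\ind_b P$. Then $\tp(a/bP)$ has $\ft$, as required.
\end{proof}

Ben-Yaacov \cite{Ben04} compares lovely pairs with the addition of a
generic automorphism. Theorem~\ref{thm:A} relates the first order cases
of the two constructions. For stable $T$ the following is due to
Kudaibergenov (see \cite{KS02}), whose observation that the hypothesis
forces elimination of $\exists^\infty$ we reprove for all sorts.

\begin{cor}
  Let $T$ be simple, low and model complete. If the theory of models of
  $T$ with an automorphism has a model companion, then $T$ has the
  wnfcp.
\end{cor}
\begin{proof}
  Suppose that the solution sets of $\theta(z,c)$, for $c$ in a model
  $M$, take arbitrarily large finite sizes. Embed $(M,\mathrm{id})$ in
  a sufficiently saturated model $(N,\sigma)$ of the companion. By
  compactness there is $c=\sigma(c)$ such that $\theta(N,c)$ is
  infinite and fixed pointwise by $\sigma$.

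  Take a non-principal ultrafilter on $\theta(N,c)$, and a Morley
  sequence $(z_i:i\in\mathbb Z)$ over $N$ of the global type which it
  induces. This sequence is $N$-indiscernible, and its type over $N$ is
  $\sigma$-invariant. So $\sigma$ extends to an automorphism of an
  elementary extension of $N$ sending each $z_i$ to $z_{i+1}$. By
  existential closedness $\theta(z,c)\wedge\sigma(z)\neq z$ has a
  solution in $N$, which is absurd. Hence $T$ eliminates
  $\exists^\infty$, and Theorem~\ref{thm:A} applies.
\end{proof}

\section{Traces on $P$}

\begin{conv}
  From now on $T$ has the wnfcp. In particular it is low and eliminates
  $\exists^\infty$, and lovely pairs are $|T|^+$-saturated.
\end{conv}

For a formula $\psi(z,y)$ and $a\in M$, the \emph{trace} $\psi(P,a)$ is
the set of solutions of $\psi(z,a)$ in $P$. The parameter $a$ need not
be in $P$.

\begin{lem}\label{lem:trace}
  For every $\cL$-formula $\psi(z,y)$ there is a bound on the sizes of
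  the finite traces $\psi(P,a)$ in lovely pairs.
\end{lem}
\begin{proof}
  Let $F=\psi(P,a)$ be finite. Choose a small model $C\preceq P$ which
  contains $F$ and satisfies $a\ind_C P$. By the coheir property, every
  solution of $\psi(z,a)$ which is independent from $a$ over $C$ lies
  in $F$. So for every $a'\equiv_C a$:
  \begin{equation}\label{eq:F}
    \text{if $z\ind_C a'$, then }\models\psi(z,a')\iff z\in F.
  \end{equation}
  Let $\delta(z,y,y')=\psi(z,y)\wedge\neg\psi(z,y')$. By \eqref{eq:F},
  $\delta(z,a',a'')$ forks over $C$ whenever $a'$ and $a''$ are both
  conjugates of $a$ over $C$. Let $k$ witness lowness for $\delta$, and
  let $n$ exceed the bound given by Fact~\ref{fct:simple}(i) for
  $\delta$ and $k$. Thus $n$ depends only on $\psi$.

  Let $a_0,\dots,a_{n-1}$ be $C$-independent conjugates of $a$ over
  $C$. We claim that $\bigwedge_{i<n}\psi(z,a_i)$ defines exactly $F$.
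  It certainly holds on $F$. Suppose that it has a solution
  $b\notin F$. Choose further $C$-independent conjugates
  $a_0',\dots,a_{n-1}'$ of $a$, independent from $ba_{<n}$ over $C$. By
  \eqref{eq:F}, $b$ satisfies $\delta(z,a_i,a_i')$ for all $i<n$. The
  pairs $a_ia_i'$ are independent over $C$. So each
  $\delta(z,a_i,a_i')$ divides, and hence $k$-divides, over
  $Ca_{<i}a'_{<i}$. This contradicts the choice of $n$.

  So $F$ is the full solution set of an instance of a formula which
  depends only on $\psi$. We conclude by elimination of
  $\exists^\infty$.
\end{proof}

\begin{lem}\label{lem:infty}
  For every $\cL_P$-formula $\Theta(z,y)$ there is a bound on the sizes
  of the finite sets $\Theta(P,a)$ in lovely pairs.
\end{lem}
\begin{proof}
  Given $a$, choose a small $C\subseteq P$ with $a\ind_C P$. For
  $z\in P$ we have $aCz\ind_{Cz}P$. By Fact~\ref{fct:pairs}(ii), the
  $\cL$-type of such a $z$ over $aC$ determines its $\cL_P$-type over
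  $aC$. By compactness, $\Theta(P,a)=\psi(P,a,c)$ for some
  $\cL$-formula $\psi$ and some $c\in P$. For a fixed $\psi$, the
  existence of such a $c$ is a first order condition on $a$. By
  compactness again, finitely many $\psi$ serve for all $a$. Now apply
  Lemma~\ref{lem:trace}.
\end{proof}

We next repeat the definition of having a finite pattern, with all
quantifiers restricted to $P$. A trace $\theta(P,a)$ has the empty
pattern \emph{in $P$} if it is non-empty. It has $\varphi\ft$ in $P$ if
there is $b\in P$ such that $\theta(P,a)\cap\varphi(P,b,c)$ has $\ft$
in $P$ for infinitely many $c\in P$. By Lemma~\ref{lem:infty} and
induction, there is an $\cL_P$-formula $d^P_\ft\theta(y)$ which says, in
every lovely pair, that $\theta(P,y)$ has $\ft$ in $P$.

\begin{prp}\label{prp:trace}
  Let $(M,P)$ be lovely, let $A\subseteq M$ be small and free, and let
  $a$ be a finite tuple from $A$. The following are equivalent:
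  \begin{enumerate}
  \item $(M,P)\models d^P_\ft\theta(a)$.
  \item Some $q\in\tS(A)$ contains $\theta(x,a)$, has $\ft$, and does
    not fork over $P(A)$.
  \end{enumerate}
\end{prp}
\begin{proof}
  We use induction on the length of $\ft$. For the empty pattern, use
  freeness in one direction and the coheir property in the other. Let
  $\ft=\varphi\ft'$ and $A_0=P(A)$. Note that for $b,c\in P$ the set
  $Abc$ is free, with $P(Abc)=A_0bc$.

  (i) $\Longrightarrow$ (ii). Choose $b\in P$ as in the definition. The
  suitable $c\in P$ form an infinite $\cL_P$-definable set, so by
  saturation one of them lies outside $\acl(Ab)$. By induction,
  $\theta(x,a)\wedge\varphi(x,b,c)$ has a solution $g$ such that
  $\tp(g/Abc)$ has $\ft'$ and $g\ind_{A_0bc}A$. As $A$ is free we have
  $bc\ind_{A_0}A$, so $g\ind_{A_0}A$. Then $q=\tp(g/A)$ has $\ft$, and
  is as required.

  (ii) $\Longrightarrow$ (i). Let $g\models q$. Since $\tp(g/A_0)$ has
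  $\ft$, there are $b,c$ such that $\models\varphi(g,b,c)$,
  $c\notin\acl(A_0b)$, and $\tp(g/A_0bc)$ has $\ft'$. We may choose
  them with $bc\ind_{A_0g}A$, so that $gbc\ind_{A_0}A$. Then
  $\tp(g/Abc)$ has $\ft'$ and does not fork over $A_0bc$. Also,
  $\tp(c/Ab)$ is non-algebraic and does not fork over $A_0b$.

  By the coheir property, after conjugating over $A$ we may assume that
  $b\in P$. By the same property, $\tp(c/Ab)$ has infinitely many
  realisations $c'\in P$. For each of them, the induction hypothesis
  applied to the corresponding conjugate of $\tp(g/Abc)$ shows that
  $\theta(P,a)\cap\varphi(P,b,c')$ has $\ft'$ in $P$.
\end{proof}

\section{Pairs of pairs}\label{sec:squares}

A \emph{square} is a triple $(M,P,Q)$ such that $(M,P)\models T_P$ and
$(Q,R)\preceq(M,P)$, where $R=P\cap Q$. In other words, it is an
elementary pair of models of $T_P$. We first express its loveliness in
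terms of $T$ alone.

\begin{dfn}
  A square $(M,P,Q)$ is \emph{lovely} if for all small $A\subseteq M$
  and all $\cL$-types $q\in\tS(A)$ in finitely many variables:
  \begin{itemize}
  \item[(S1)] If $q$ does not fork over $R(A)$, it is realised in $R$.
  \item[(S2)] If $q$ does not fork over $Q(A)$, it is realised by some
    $a\in Q$ with $a\ind_A P$.
  \item[(S3)] If $q$ does not fork over $P(A)$, it is realised by some
    $a\in P$ with $a\ind_A Q$.
  \item[(S4)] $q$ is realised by some $a\in M$ with $a\ind_A PQ$.
  \end{itemize}
\end{dfn}

Realising one coordinate at a time, these properties extend to types of
small tuples. They imply that $(M,P)$, $(M,Q)$ and $(M,R)$ are lovely
pairs of models of $T$. In checking any of them we may enlarge $A$ and
replace $q$ with a non-forking extension.

\begin{prp}\label{prp:square}
  A square is lovely if and only if it is a lovely pair of models of
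  $T_P$.
\end{prp}
\begin{proof}
  Work in a monster model $(\bM,\bP)\succeq(M,P)$ of $T_P$. Both $M$
  and $Q$ are free in it, by Fact~\ref{fct:pairs}(i). Call a small
  $A\subseteq M$ \emph{adapted} if $A$ and $Q(A)$ are free and
  $A\ind^P_{Q(A)}Q$. By local character, applied $\omega$ times, every
  small subset of $M$ lies in an adapted one. So in either notion of
  loveliness we need only consider adapted sets. Fix such an $A$, and
  put $A_0=Q(A)$. By Fact~\ref{fct:pairs}(iii), $AQ$ is free; that is,
  \begin{equation}\label{eq:AQ}
    AQ\ind_{P(A)R}\bP.
  \end{equation}
  Below, independence in $T_P$ is always translated by
  Fact~\ref{fct:pairs}(iii).

  Assume first that $(M,P,Q)$ is a lovely pair of models of $T_P$, and
  let $q\in\tS(A)$. As $(\bM,\bP)$ is a lovely pair of models of $T$,
  we can choose a realisation $a$ of $q$ in it, with $a\in\bP$ for (S1)
  and (S3), and with $a\ind_A\bP$ for (S2) and (S4). In all cases $Aa$
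  is free.

  For (S1) and (S2) we have $a\ind_{A_0}A$, and $A_0a$ is free. So
  $a\ind^P_{A_0}A$, and the $\cL_P$-type of $a$ over $A$ is realised in
  $Q$. Such a realisation is as required.

  For (S3) and (S4), realise the $\cL_P$-type of $a$ over $A$ by
  $a'\in M$ with $a'\ind^P_A Q$. Then $a'\ind_A Q$, which gives (S3).
  Moreover $Aa'Q$ is free. In the case of (S4) we have
  $P(Aa')\subseteq\acl(P(A))$, so this yields $a'\ind_{AQ}P$. Hence
  $a'\ind_A PQ$.

  Conversely, assume (S1)--(S4), and let $a$ be a finite tuple in
  $\bM$.

  For the extension property, choose a small free $B\supseteq Aa$, and
  let $B_0=B\cap\bP$. Since $A$ is free, $B_0\ind_{P(A)}A$. By (S3) and
  then (S4), the $\cL$-type of $(B,B_0)$ over $A$ has a realisation
  $(B',B_0')$ in $M$ such that
  \[
    B_0'\subseteq P,\qquad B_0'\ind_A Q,\qquad B'\ind_{AB_0'}PQ.
  \]
  Then $B'\ind_{B_0'}P$. By Fact~\ref{fct:pairs}(ii), $B'$ and $B$ have
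  the same $\cL_P$-type over $A$. Furthermore $B'\ind_A Q$, and
  $B'Q\ind_{B_0'R}P$ by \eqref{eq:AQ} and transitivity. So $B'Q$ is
  free and $B'\ind^P_A Q$, as required.

  For the coheir property, suppose that $a\ind^P_{A_0}A$. Choose a
  small free $B\supseteq A_0a$ with $B\ind^P_{A_0}A$, and let
  $B_0=B\cap\bP$. Then $B\ind_{A_0}A$ and $AB$ is free. As $A_0$ is
  free, $B_0\ind_{R(A)}A$. By (S1) and then (S2), the $\cL$-type of
  $(B,B_0)$ over $A$ has a realisation $(B',B_0')$ such that
  \[
    B_0'\subseteq R,\qquad B'\subseteq Q,\qquad B'\ind_{AB_0'}P.
  \]
  Then $AB'\ind_{P(A)B_0'}P$, just as $AB\ind_{P(A)B_0}\bP$. By
  Fact~\ref{fct:pairs}(ii), $B'$ and $B$ have the same $\cL_P$-type
  over $A$. So the $\cL_P$-type of $a$ over $A$ is realised in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Since $T_P$ is simple it has lovely pairs, and by
  Proposition~\ref{prp:square} these are the lovely squares. Let
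  $(M,P,Q)$ be $|T|^+$-saturated and elementarily equivalent to a
  lovely square. It is a square. By Fact~\ref{fct:wnfcp} applied to
  $T_P$, it is enough to show that it is lovely.

  The pairs $(M,P)$, $(M,Q)$ and $(M,R)$ are $|T|^+$-saturated models
  of $T_P$, hence lovely. This gives (S1).

  For (S4), apply Lemma~\ref{lem:transfer} with $S=P\cup Q$ and $S'=M$.
  Its hypothesis follows from the sentences \eqref{eq:axiom} with
  $\Gamma_0\subseteq\Gamma^{P\cup Q}_\ft$. These hold in lovely squares
  by (S4), exactly as in the proof of Theorem~\ref{thm:A}.

  For (S2), write $d^Q_\ft\theta$ for the formula $d^P_\ft\theta$ with
  $Q$ in place of $P$. We claim that for every finite
  $\Gamma_0\subseteq\Gamma^P_\ft$, every lovely square satisfies
  \begin{equation}\label{eq:axiom2}
    \forall y\,\Bigl(d^Q_\ft\theta(y)\to\exists x\in Q\,
    \bigl(\theta(x,y)\wedge\bigwedge\Gamma_0(x,y)\bigr)\Bigr).
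  \end{equation}
  Indeed, suppose that $d^Q_\ft\theta(b)$ holds in a lovely square.
  Choose a small set $B$ containing $b$ with $B\ind_{Q(B)}Q$. By
  Proposition~\ref{prp:trace} for the predicate $Q$, some type over $B$
  contains $\theta(x,b)$, has $\ft$, and does not fork over $Q(B)$. By
  (S2) it is realised by some $a\in Q$ with $a\ind_B P$. Then
  $\tp(a/bP)$ has $\ft$, which proves the claim.

  So \eqref{eq:axiom2} holds in $(M,P,Q)$. Let $A\subseteq M$ be small,
  and suppose that $q\in\tS(A)$ does not fork over $Q(A)$. Enlarging
  $A$, we may assume $A\ind_{Q(A)}Q$. If $\theta(x,b)\in q$ and $q$ has
  the finite pattern $\ft$, then $d^Q_\ft\theta(b)$ holds, by
  Proposition~\ref{prp:trace} applied to $(M,Q)$. By
  \eqref{eq:axiom2}, the hypothesis of Lemma~\ref{lem:transfer} is
  satisfied with $S=P$ and $S'=Q$. Its conclusion is (S2).

  Exchanging $P$ and $Q$ in the last two paragraphs proves (S3).
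\end{proof}

Combining the two theorems, we obtain:

\begin{cor}
  Let $T^{(0)}=T$ be a low simple theory which eliminates
  $\exists^\infty$ in all imaginary sorts, and let
  $T^{(n+1)}=(T^{(n)})_P$. Then every $T^{(n)}$ is simple and low, and
  eliminates $\exists^\infty$ in all of its own imaginary sorts. The
  $|T|^+$-saturated models of $T^{(n+1)}$ are exactly the lovely pairs
  of models of $T^{(n)}$.
\end{cor}

Our results concern the case where $T^{\mathfrak P}$ is first order.
They do not answer the question raised in \cite{Ben04} of when
$T^{\mathfrak P}$ is a Robinson theory. In the proof of the extension
property, lowness entered only through Claim~1 of
Theorem~\ref{thm:detect}. This suggests:

\begin{qst}
  Let $T$ be simple, not necessarily low, and assume that $T^\eq$
  eliminates $\exists^\infty$. Do the $|T|^+$-saturated models of $T_P$
  have the extension property?
\end{qst}

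\end{document}
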